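# Pivotal self-normalized inference for nonstationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-normalized and fixed-$b$ statistics lose their pivotal limits when the long run variance of a time series changes over time. We show that a pivot can nevertheless be built from the recursive estimates alone, by taking the largest drawdown of their path as the normalizer. The null limit is the same for every variance profile and has a closed form, and the resulting confidence interval is explicit. The power is bounded below uniformly over variance profiles and over time-varying alternatives of one sign. When $K$ drawdowns are used, this bound is within $O(K^{-1/2})$ of the Gaussian power envelope. No normalizer of the usual integral type has either a continuous pivotal limit or a positive uniform power bound. The results hold for near-epoch dependent arrays without local stationarity, and they extend to functional parameters by sample splitting.

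## 1. Introduction

Inference for a parameter of a time series has to account for an unknown long run variance (LRV). The self-normalization (SN) method of Kiefer *et al.* [17], Lobato [19] and Shao [24] avoids estimating it. The estimation error is divided by a functional of the recursive estimates, and the unknown scale cancels. Zhang and Shao [27] used this principle to compare the covariance operators and eigencomponents of two stationary functional time series. In many applications, however, the volatility and the serial dependence change during the observation period. The recursive estimates then behave like $\sigma B(\tau(\cdot))$, where $B$ is a Brownian motion and $\tau$ is an unknown increasing function, the variance profile. The usual normalizers cancel $\sigma$ but not $\tau$.

This difficulty has been studied from several directions. Rho and Shao [22] obtained a nonpivotal SN limit under heteroscedasticity and calibrated it by a wild bootstrap. Casini [4] showed that the fixed-$b$ limits of Kiefer and Vogelsang [16] are not pivotal under nonstationarity, and that their nuisance parameters can be estimated only at a nonparametric rate. Casini *et al.* [5] showed that such tests can also lose much of their power under time-varying alternatives. If the sample is divided into a fixed number of groups, the $t$-test of Ibragimov and Müller [14] is conservative at small levels, and the sign change test of Canay *et al.* [3] has a discrete null law.

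The closest work concerns changes in the mean. Heinrichs and Dette [10] and Heinrichs [9] obtained pivotal limits for locally stationary series by rearranging the data in blocks of growing length. Heinrichs and Mies [11] recently gave an SN test for multiple change points that remains pivotal under nonstationary noise. For inference on the value of a parameter, the following question appears to have remained open.

> Is there a fixed continuous functional of the recursive estimates that gives a consistent test and has a continuous null limit free of the variance profile?

Ghoshal and Shao [6] list the nonstationary extension of their SN tests for functional parameters as a topic for future research.

We answer the question affirmatively and also provide that extension for Hilbert space valued means. We keep the central idea of [24, 27], an inconsistent normalizer computed from recursive estimates. We then require the normalizer to ignore the speed at which the path is traversed, so that $\tau$ cancels together with $\sigma$. The largest drawdown meets this requirement. It also cannot increase when an increasing drift is added, and this property yields both the confidence intervals and the power bounds.

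Several ingredients have precedents. The ratio of a gain to a maximal drawdown is known in finance as the Calmar ratio. Brownian drawdowns were studied by Taylor [25], Lehoczky [18], Magdon-Ismail *et al.* [20] and Salminen and Vallois [23]. Invariance under time change is the basis of Vovk [26], and the invariance of suprema is used in [9]. Our contribution is the construction of the pivot and its interval, together with their theory under nonstationarity.

## 2. Methodology

Throughout, $B$ is a standard Brownian motion, $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. A *clock* is a continuous nondecreasing map of $[0,1]$ onto itself. A *path* is a real function that starts at zero and is defined on $\{0,\ldots,n\}$, or is continuous on $[0,1]$. Its last value is denoted by $f_{\rm end}$.

### 2.1. Scalar parameter

Let $\hat\theta_k$ be an estimate of $\theta\in\mathbb R$ computed from the first $k$ of $n$ observations. To test $H_0:\theta=\theta_0$, form the path
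$$Z_0=0,\qquad Z_k=k(\hat\theta_k-\theta_0),\quad 1\le k\le n.$$
The standard SN statistic is
$$G_n=Z_n^2\Big/\Big\{n^{-1}\sum_{k=1}^n(Z_k-kZ_n/n)^2\Big\}.$$
Calendar time enters $G_n$ through both the centering and the averaging. We use neither.

For a path $f$ and a fixed integer $K\ge1$, define
$$D_K(f)=\sup\Big\{\sum_{i=1}^K\{f(s_i)-f(t_i)\}:\ s_1\le t_1\le s_2\le\cdots\le s_K\le t_K\Big\}.$$
Thus $D_1(f)$ is the largest drawdown of $f$. Three properties follow directly from the definition.

* **(D1)** $D_K(cf)=cD_K(f)$ for $c>0$, and $D_K(f\circ\tau)=D_K(f)$ for every clock $\tau$.
* **(D2)** $|D_K(f)-D_K(g)|\le2K\|f-g\|_\infty$.
* **(D3)** $D_K(f)-h_{\rm end}\le D_K(f+h)\le D_K(f)$ for every nondecreasing path $h$.

Our statistic is $T_K(Z)$, where
$$T_K(f)=\begin{cases}f_{\rm end}/D_K(f),&f_{\rm end}>0,\\ f_{\rm end}/D_K(-f),&f_{\rm end}<0,\end{cases}\tag{2.1}$$
and $T_K(f)=0$ if $f_{\rm end}=0$. Infinite values are allowed. For $x>0$,
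$$T_K(f)>x\iff f_{\rm end}>xD_K(f),\qquad T_K(-f)=-T_K(f).\tag{2.2}$$

By (D1), $T_K(\sigma B\circ\tau)=T_K(B)$ path by path. For $0<\alpha<1/2$, define $x_{K,\alpha}$ by $P\{T_K(B)>x_{K,\alpha}\}=\alpha$. The one-sided test rejects when $T_K(Z)>x_{K,\alpha}$. The two-sided test, of level $2\alpha$, rejects when $|T_K(Z)|>x_{K,\alpha}$. The default is $K=1$, which involves no bandwidth, grouping or trimming and takes one pass through the path.

**Remark 2.1.** Hong *et al.* [12] normalize by the range $R$ of the centered path. Let $\tau$ be a nonrandom, strictly increasing clock and let $B^0(r)=B(r)-rB(1)$. Then
$$R\{B\circ\tau-B(1)\,{\rm id}\}=R\{B^0+B(1)({\rm id}-\tau^{-1})\}.$$
Since $B^0$ is independent of $B(1)$, Anderson's inequality [1] shows that the limiting rejection probability is largest when $\tau={\rm id}$. The range normalizer is therefore conservative at every level. Equality for all clocks is obtained in (2.1) by omitting the centering.

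### 2.2. Confidence intervals

Put $\xi_t=t\hat\theta_t-(t-1)\hat\theta_{t-1}$. For the sample mean, $\xi_t$ is the $t$th observation. Let $\mathcal A_K$ consist of the unions of at most $K$ integer intervals in $\{1,\ldots,n\}$, including the empty set. For $x>0$, define
$$\hat\theta(A)=\frac{\sum_{t=1}^n\xi_t+x\sum_{t\in A}\xi_t}{n+x|A|}.$$
Then
$$(n+x|A|)\{\hat\theta(A)-\theta_0\}=Z_n+x\sum_{t\in A}(Z_t-Z_{t-1}).$$
Over $\mathcal A_K$, the right side has minimum $Z_n-xD_K(Z)$ and maximum $Z_n+xD_K(-Z)$. By (2.2), the values $\theta_0$ with $|T_K(Z)|\le x$ form the interval
$$I_n=\Big[\min_{A\in\mathcal A_K}\hat\theta(A),\ \max_{A\in\mathcal A_K}\hat\theta(A)\Big].\tag{2.3}$$

For a mean and $K=1$, one gives the weight $1+x$ to the observations in a single window and reports the range of the weighted means as the window varies. This resembles Hartigan's [8] intervals from subsample values.

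### 2.3. Vector and functional parameters

Let $X_1,\ldots,X_n$ take values in a separable Hilbert space $\mathbb H$ and have mean $\mu$. To test $\mu=0$, we use the sample splitting device of Zhang and Shao [28]. Choose $n_0$ with $n_0/n\to\lambda\in(0,1)$. Let $\hat u$ be the direction of $\sum_{t\le n_0}X_t$, or a fixed unit vector if this sum vanishes. We apply the one-sided test to
$$Z^*_k=\sum_{t=n_0+1}^{n_0+k}\langle\hat u,X_t\rangle,\qquad0\le k\le n-n_0.\tag{2.4}$$

For example, let $U_t$ and $V_t$ be centered functional time series and take $X_t=U_t\otimes U_t-V_t\otimes V_t$. The test then compares their covariance operators. Under the null, the common covariance operator and the dependence between the two series may both change over time.

## 3. Theoretical results

We first explain why the familiar normalizers cannot work. Call a Borel map $T:C[0,1]\to[-\infty,\infty]$ *of integral type* if there are $r_0\in(0,1)$ and $t_+,t_-$ with the following property. Whenever the $f_j$ are uniformly bounded and converge at every $r\ne r_0$ to $y\mathbf 1\{r>r_0\}$ with $\pm y>0$, we have $T(f_j)\to t_\pm$.

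This class contains $f(1)^2/V(f)$ whenever $V\ge0$ is homogeneous of degree two and depends continuously on integrals of $f$ and on finitely many of its values. It therefore includes the limit forms of $G_n$, of the usual fixed-$b$ and series statistics, and of the group $t$-statistic.

**Proposition 3.1.** *Let $T$ be of integral type and put $t^*=\max(t_+,t_-)$.*

1. *If the law of $T(B\circ\tau)$ is the same for all clocks, then it is carried by at most two points.*
2. *If $x<t^*$, then $\sup_\tau P\{T(B\circ\tau)>x\}\ge1/2$. If $x>t^*$, then $\inf_\tau P\{T(B\circ\tau+\delta\tau)>x\}=0$ for every $\delta>0$.*

To study $T_K$, we use a condition that does not require the variance profile to converge.

**Definition 3.1.** Random paths $W_n=(W_{n,k})_{k=0}^{N_n}$ are *asymptotically Brownian with scale $\sigma_n$* if one can construct, on some probability space, copies of $W_n$, variables $\sigma_n>0$, standard Brownian motions $B_n$ and times $0=v_{n,0}\le\cdots\le v_{n,N_n}=1$ such that
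$$\max_k(v_{n,k}-v_{n,k-1})\to0,\qquad\max_k|W_{n,k}/\sigma_n-B_n(v_{n,k})|\to0$$
in probability. The scale and the times may be random and may depend on $B_n$.

By Skorokhod's representation, the condition holds whenever a rescaled version of $W_{n,\lfloor nr\rfloor}$ converges weakly to $\sigma B(\tau(r))$ with $\sigma>0$ and $\tau$ a possibly random clock. This covers exogenous stochastic volatility, as well as continuous martingale limits with nonrandom total quadratic variation. Primitive conditions are given in Theorem 3.3.

**Theorem 3.1.** *For every $K$, the law of $T_K(B)$ is symmetric and has a continuous, strictly increasing distribution function. Moreover,*
$$P\{T_1(B)>x\}=x\int_0^\infty\sinh(a)\,e^{-(1+x)a\coth a}\,da,\qquad x>0.\tag{3.1}$$
*If the path $k(\hat\theta_k-\theta)$ is asymptotically Brownian, then $T_K(Z)\to^dT_K(B)$ under $H_0$, and the interval (2.3) with $x=x_{K,\alpha}$ satisfies $P(\theta\in I_n)\to1-2\alpha$.*

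We turn to power and length. Write $x=x_{K,\alpha}$ and define
$$\pi_K(\delta)=P\{B(1)+\delta>xD_K(B)\},\qquad\Lambda_K=x\{D_K(B)+D_K(-B)+|B(1)|\},$$
with $\pi_K(\infty)=1$.

**Theorem 3.2.** *Suppose $Z=W_n+\sigma_nh_n$, where $W_n$ is asymptotically Brownian with nonrandom scale $\sigma_n$ and $h_n$ is a nonrandom path.*

1. *If each $h_n$ is nonincreasing, then $\limsup_nP\{T_K(Z)>x\}\le\alpha$.*
2. *If each $h_n$ is nondecreasing and $h_{n,\rm end}\to\delta\in[0,\infty]$, then $\liminf_nP\{T_K(Z)>x\}\ge\pi_K(\delta)$.*
3. *If $W_{n,k}=k(\hat\theta_k-\theta)$, then $\limsup_nP(n|I_n|/\sigma_n\ge y)\le P(\Lambda_K\ge y)$ for every $y$.*
4. *There is a constant $C_\alpha$ such that, for all $K$,*
$$\sup_{\delta\ge0}|\pi_K(\delta)-\Phi(\delta-z_\alpha)|\le C_\alpha K^{-1/2},\qquad E\Lambda_K\le2z_\alpha+C_\alpha K^{-1/2}.$$

For a constant parameter, $h_{n,k}=k(\theta-\theta_0)/\sigma_n$. For a time-varying mean, $h_{n,k}=\sum_{t\le k}(EX_t-\theta_0)/\sigma_n$. Part 2 thus covers every alternative with $EX_t\ge\theta_0$ for all $t$, however the effect is distributed over time.

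For independent Gaussian data with a known constant variance, the Neyman–Pearson lemma bounds the limiting power of any test of asymptotic level $\alpha$ by $\Phi(\delta-z_\alpha)$. By part 4, our tests approach this value as $K$ grows, uniformly over all variance profiles and all such alternatives. Their null limits are pivotal for each fixed $K$. Proposition 3.1 shows that statistics of integral type have neither property.

We now give primitive conditions. Write $\|X\|_p=(E\|X\|^p)^{1/p}$.

**Assumption 3.1.** For each $n$, the $\varepsilon_t$, $t\in\mathbb Z$, are independent. The $\mathbb H$-valued variables $e_{n,t}$, $1\le t\le n$, are centered, and $e_{n,t}$ is a measurable function of $\varepsilon_t,\varepsilon_{t-1},\ldots$. There are $p>2$, a summable sequence $(\rho_m)$ and constants $c_{n,t}\ge0$ such that
$$\|e_{n,t}\|_p\le c_{n,t},\qquad\|e_{n,t}-E(e_{n,t}\mid\varepsilon_t,\ldots,\varepsilon_{t-m+1})\|_2\le c_{n,t}\rho_m\quad(m\ge1).$$
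With $s_n^2=\sum_tc_{n,t}^2$, we have $s_n>0$ and $\max_tc_{n,t}/s_n\to0$.

This is a near-epoch version of the approximability condition of Hörmann and Kokoszka [13]. It imposes no continuity in $t$. The scale and the dependence structure may change at every time point, and all the variance may fall in a vanishing fraction of the sample.

**Theorem 3.3.** *Let $X_{n,t}=\mu+e_{n,t}$, where Assumption 3.1 holds. Put $\theta=g(\mu)$ and $\hat\theta_k=g(k^{-1}\sum_{t\le k}X_{n,t})$, for a Borel map $g:\mathbb H\to\mathbb R$. Suppose that either*

* *(a) $g$ is linear and continuous; or*
* *(b) $g$ is Fréchet differentiable at $\mu$, $|g(y)-g(\mu)|\le C\|y-\mu\|$ for all $y$, $\sup_{n,t}c_{n,t}<\infty$ and $s_n\to\infty$.*

*Let $\sigma_n^2={\rm var}\sum_t\langle\nabla g(\mu),e_{n,t}\rangle$ and assume $\liminf_n\sigma_n/s_n>0$. Then $k(\hat\theta_k-\theta)$ is asymptotically Brownian with scale $\sigma_n$ and nonrandom times.*

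The theorem applies along every sequence of arrays. For a real mean, the coverage in Theorem 3.1 therefore converges uniformly over arrays that share $p$, $(\rho_m)$, a null sequence bounding $\max_tc_{n,t}/s_n$ and a positive lower bound on $\sigma_n/s_n$.

Case (b) includes the difference between the $j$th eigenvalues of two covariance operators, when both eigenvalues are positive and simple. Here $X_t=(U_t\otimes U_t,V_t\otimes V_t)$, and the Lipschitz bound follows from Weyl's inequality.

**Theorem 3.4.** *Let $X_{n,t}=\mu_n+e_{n,t}$, where Assumption 3.1 holds, and let $\Sigma_n$ be the covariance operator of $\sum_{t>n_0}e_{n,t}$.*

1. *If $\mu_n=0$ and $s_n^2/\langle\hat u,\Sigma_n\hat u\rangle=O_P(1)$, then $T_K(Z^*)\to^dT_K(B)$.*
2. *If $n\|\mu_n\|/s_n\to\infty$, then $T_K(Z^*)\to\infty$ in probability.*

The nondegeneracy condition in part 1 holds in finite dimensions if the smallest eigenvalue of $\Sigma_n/s_n^2$ is bounded away from zero. In general, it holds if $\Sigma_n/s_n^2$ converges in norm to an injective operator and $\sum_{t\le n_0}e_{n,t}/s_n$ has a nonzero Gaussian limit.

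**Remark 3.1.** Our results have three restrictions. First, no single observation may dominate the sum. Second, a vector parameter with an arbitrarily changing covariance matrix is handled by sample splitting. Third, in a regression with nuisance coefficients and time-varying second moments of the regressors, the recursive estimates need not be asymptotically Brownian, and that case is not covered.

## 4. Numerical studies

Table 1 gives critical values obtained by evaluating (3.1). They grow logarithmically in $1/\alpha$, since Laplace's method gives $P\{T_1(B)>x\}\sim\frac{3}{2e}e^{-x}$.

**Table 1.** Upper critical values of $T_1(B)$

| $\alpha$ | 0.10 | 0.05 | 0.025 | 0.01 | 0.005 |
|---|---|---|---|---|---|
| $x_{1,\alpha}$ | 1.67 | 2.37 | 3.07 | 3.99 | 4.69 |

We compare the two-sided 5% test with the test based on $G_n$, whose critical value is $45.4$ [19]. All three comparisons concern the limit experiment.

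* *One burst of volatility.* As the variance concentrates at a point $r_0$, the limit of $G_n$ tends to $3/\{r_0^3+(1-r_0)^3\}\le12$. Its size tends to zero.
* *Three equal bursts*, at $1/6$, $1/2$ and $5/6$. The limit of $G_n$ tends to $108\eta_0^2/(\eta_0^2+12\eta_1^2+4\eta_2^2)$, with independent standard normal $\eta_i$. The map $u\mapsto P(\eta_0^2>u)$ is convex, so the limiting size is at least $P\{\eta_0^2>5.81(\eta_1^2+\eta_2^2)\}>7.6\%$.
* *An effect in the first half of the sample only.* For the path $B(r)+\delta\min(2r,1)$, the limit of $G_n$ tends to $12$ as $\delta\to\infty$. Its power tends to zero.

The test based on $T_1$ has limiting size exactly 5% for every clock in the first two examples, and its power tends to one in the third. We have not carried out a finite sample study. A discretely observed path understates drawdowns, so some over-rejection should be expected in short series, especially for large $K$.

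## Supplementary material: proofs

**Proof of Proposition 3.1.** Choose clocks $\tau_j$ that converge to $\mathbf 1\{r>r_0\}$ at every $r\ne r_0$. Almost surely, the paths $B\circ\tau_j+\delta\tau_j$ are uniformly bounded and converge off $r_0$ to $\{B(1)+\delta\}\mathbf 1\{r>r_0\}$. Hence $T(B\circ\tau_j+\delta\tau_j)$ converges almost surely to $t_+$ or $t_-$, according to the sign of $B(1)+\delta$. Taking $\delta=0$ gives part 1 and the first claim of part 2. Taking $\delta>0$ gives the second claim. ∎

For a path $f$, write $\Gamma(f)=(f_{\rm end},D_K(f),D_K(-f))$.

**Lemma 0.1.** *If $W_n$ is asymptotically Brownian with scale $\sigma_n$, then $\Gamma(W_n/\sigma_n)\to^d\Gamma(B)$.*

*Proof.* Let $b_n$ be the path $k\mapsto B_n(v_{n,k})$. Let $\omega_n$ be the modulus of continuity of $B_n$ evaluated at $\max_k(v_{n,k}-v_{n,k-1})$. Then $\omega_n\to0$ in probability, whatever the dependence between $B_n$ and the times. Rounding times down to the grid preserves their order, so
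$$D_K(\pm b_n)\le D_K(\pm B_n)\le D_K(\pm b_n)+2K\omega_n.$$
By (D2), $\Gamma(W_n/\sigma_n)-\Gamma(B_n)\to0$ in probability. Finally, $\Gamma(B_n)$ has the law of $\Gamma(B)$. ∎

**Lemma 0.2.** *Almost surely, $D_K(\pm B)>0$. The distribution function of $T_K(B)$ is continuous and strictly increasing. For each $x>0$, the law of $B(1)-xD_K(B)$ has no atoms.*

*Proof.* Condition on the bridge $B^0$, which is independent of $B(1)$, and put $d(y)=D_K(B^0+y\,{\rm id})$. By (D2) and (D3), $d$ is continuous and nonincreasing. It is positive because $B^0$ has unbounded variation.

Thus $y/d(y)$ increases strictly and continuously from $0$ to $\infty$ on $(0,\infty)$, and $y-xd(y)$ is strictly increasing on $\mathbb R$. Since $B(1)$ has a positive density, the claims follow from these facts and the symmetry of $B$. ∎

The next formula belongs to the family of identities in [18, 23, 25]. We include a proof.

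**Lemma 0.3.** *Let $\zeta$ be exponential with rate $1/2$ and independent of $B$. Let $D$ be the largest drawdown of $B$ on $[0,\zeta]$. For $a,y>0$,*
$$P\{B(\zeta)\in dy,\ D<a\}=\sinh(a)\,e^{-(y+a)\coth a}\,dy.$$

*Proof.* Put $M_t=\max_{s\le t}B(s)$, $Y_t=M_t-B(t)$ and $\kappa=\inf\{t:Y_t=a\}$. Then $\{D<a\}=\{\zeta<\kappa\}$. Given $\beta\ge0$ and $\psi\in C[0,a]$, let $h$ solve
$$h-h''=\psi,\qquad h'(0)=\beta h(0),\qquad h(a)=0.$$
The homogeneous problem has only the zero solution, so $h$ exists.

Apply Itô's formula to $e^{-t/2-\beta M_t}h(Y_t)$ up to time $\kappa$. The $dM$ term vanishes, because $M$ increases only when $Y=0$. The stochastic integral is bounded in $L^2$. Therefore
$$h(0)=E\int_0^\kappa\tfrac12e^{-t/2-\beta M_t}\psi(Y_t)\,dt=E\{e^{-\beta M_\zeta}\psi(Y_\zeta);\ D<a\}.$$

Multiplying the differential equation by $\sinh(a-z)$ and integrating by parts gives
$$\int_0^a\psi(z)\sinh(a-z)\,dz=h(0)(\beta\sinh a+\cosh a).$$
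Write $c=\coth a$. By uniqueness of Laplace transforms, on $\{D<a\}$ the pair $(M_\zeta,Y_\zeta)$ has density
$$e^{-cm}\,\frac{\sinh(a-z)}{\sinh a},\qquad m>0,\ 0<z<a.$$
Since $B(\zeta)=M_\zeta-Y_\zeta$, its density at $y>0$ on this event is
$$\frac{e^{-c(y+a)}}{\sinh a}\int_0^ae^{cw}\sinh w\,dw=\frac{e^{-c(y+a)}}{\sinh a}\cdot\frac{1+e^{ca}(c\sinh a-\cosh a)}{c^2-1}.$$
The result follows from $c\sinh a=\cosh a$ and $c^2-1=\sinh^{-2}a$. ∎

**Proof of Theorem 3.1.** Symmetry follows from (2.2), and the regularity of the law from Lemma 0.2. The statistic $T_K(f)$ is a scale invariant function of $\Gamma(f)$, and this function is continuous where both drawdowns are positive. Lemma 0.1 therefore gives the convergence. The coverage statement follows from (2.3).

For (3.1), Brownian scaling gives $P\{T_1(B)>x\}=P\{B(\zeta)>xD\}$. Let $q(y,a)$ be the density in Lemma 0.3 and let $q_0$ be the density of $B(\zeta)$. For almost every $y>0$,
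$$q_0(y)\,P\{D<a\mid B(\zeta)=y\}=q(y,a)$$
for all rational $a>0$. By monotonicity and the continuity of $q$, this holds for all $a>0$. Hence
$$P\{B(\zeta)>xD\}=\int_0^\infty q(y,y/x)\,dy=x\int_0^\infty q(xa,a)\,da,$$
which is (3.1). ∎

**Proof of Theorem 3.2.** Put
$$J_n=\{W_{n,\rm end}-xD_K(W_n)\}/\sigma_n.$$
By Lemmas 0.1 and 0.2, $J_n$ converges in distribution to $B(1)-xD_K(B)$, which has a continuous law.

If $h_n$ is nonincreasing, (D3) shows that $\{T_K(Z)>x\}\subset\{J_n>0\}$. If $h_n$ is nondecreasing, it shows that $\{T_K(Z)>x\}\supset\{J_n+h_{n,\rm end}>0\}$. Parts 1 and 2 follow.

For part 3, let $\widetilde W_k=W_{n,k}-kW_{n,n}/n$. We have
$$\hat\theta(A)-\hat\theta_n=\frac{x}{n+x|A|}\sum_{t\in A}(\widetilde W_t-\widetilde W_{t-1}).$$
Together with (D3), this gives
$$n|I_n|\le x\{D_K(\widetilde W)+D_K(-\widetilde W)\}\le x\{D_K(W_n)+D_K(-W_n)+|W_{n,n}|\}.$$
Lemma 0.1 now proves part 3.

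For part 4, it suffices to consider large $K$. Put $Y=B(1)$, $R=D_K(B^0)$ and $m=ER$. The variables $Y$ and $R$ are independent, and (D3) gives $|D_K(B)-R|\le|Y|$.

The variable $R$ is a supremum of centered Gaussian variables, each with variance at most one. The variance of such a supremum is at most the largest individual variance [2, Theorem 5.8], so ${\rm var}(R)\le1$. Divide $[0,1]$ into $K$ equal intervals and keep those on which $B$ decreases. This shows that $ED_K(B)\ge\sqrt{K/(2\pi)}$, and hence $m\ge\sqrt{K/(2\pi)}-1$.

It follows that $P\{D_K(B)<m/4\}\to0$ as $K\to\infty$. Since
$$\alpha\le P(Y>xm/4)+P\{D_K(B)<m/4\},$$
we obtain, for large $K$,
$$x\le4z_{\alpha/2}/m\le C_\alpha K^{-1/2}.\tag{0.1}$$

Next, $\pi_K(\delta)$ lies between the two probabilities $P(Y\pm x|Y|>xR-\delta)$. For $x\le1/2$, the distribution functions of $Y\pm x|Y|$ differ from $\Phi$ by at most $Cx$. Conditioning on $R$ and using ${\rm var}(R)\le1$, we get
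$$\sup_\delta|\pi_K(\delta)-\Phi(\delta-xm)|\le Cx.\tag{0.2}$$
Since $\pi_K(0)=\alpha$, it follows that $|xm-z_\alpha|\le C_\alpha x$ for large $K$. Substituting this and (0.1) in (0.2) proves the first bound. The second follows from $E\Lambda_K\le2xm+3x$. ∎

The next lemma uses the projection method of Hannan [7]. Put $S_k=\sum_{t\le k}e_{n,t}$.

**Lemma 0.4.** *Under Assumption 3.1, for $1\le k_0\le n$,*
$$\Big\|\max_{k\le k_0}\|S_k\|\Big\|_2\le C\Big(\sum_{t\le k_0}c_{n,t}^2\Big)^{1/2}.\tag{0.3}$$
*If $\mathbb H=\mathbb R$, $\sigma_n^2={\rm var}(S_n)$ and $\liminf\sigma_n/s_n>0$, then $(S_k)$ is asymptotically Brownian with scale $\sigma_n$ and nonrandom times.*

*Proof.* We suppress $n$ and rescale so that $s_n=1$. We may take $p\le4$. Since the approximation error in Assumption 3.1 decreases with $m$, we may also take $(\rho_m)$ nonincreasing. Set $\rho_0=1$ and $e_t=c_t=0$ for $t>n$. Note that
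$$\gamma_n:=\sum_tc_t^p\le(\max_tc_t)^{p-2}\to0.$$

*Step 1: projections.* Let $\mathcal F_j=\sigma(\varepsilon_i:i\le j)$ and define
$$\mathcal P_j=E(\cdot\mid\mathcal F_j)-E(\cdot\mid\mathcal F_{j-1}),\qquad e_t^m=E(e_t\mid\varepsilon_t,\ldots,\varepsilon_{t-m+1}).$$
The variable $e_t^m$ is centered and independent of $\mathcal F_{t-m}$. Hence $\|E(e_t\mid\mathcal F_{t-m})\|_2\le c_t\rho_m$, and so
$$e_t=\sum_{l\ge0}\mathcal P_{t-l}e_t,\qquad\|\mathcal P_{t-l}e_t\|_2\le c_t\rho_l,\qquad\|\mathcal P_{t-l}e_t\|_p\le2c_t.$$
For fixed $l$, the $\mathcal P_{t-l}e_t$ are martingale differences in $t$. Applying Doob's inequality and summing over $l$ gives (0.3).

*Step 2: martingale approximation.* Now let $\mathbb H=\mathbb R$. Define the martingale differences $d_j=\sum_{l\ge0}\mathcal P_je_{j+l}$, for $1\le j\le n$. Then $S_k-\sum_{j\le k}d_j=\sum_{l\ge0}R_{l,k}$, where
$$R_{l,k}=\sum_{t=1}^k\mathcal P_{t-l}e_t-\sum_{t=l+1}^{l+k}\mathcal P_{t-l}e_t=\sum_{t=1}^l\mathcal P_{t-l}e_t-\sum_{t=k+1}^{k+l}\mathcal P_{t-l}e_t.$$
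The first expression and Doob's inequality bound $\|\max_k|R_{l,k}|\|_2$ by $4\rho_l$. The second expression bounds it by $4l\gamma_n^{1/p}$. Dominated convergence in $l$ yields
$$\Big\|\max_k\Big|S_k-\sum_{j\le k}d_j\Big|\Big\|_2\to0.\tag{0.4}$$
In particular, $V_n=\sum_jEd_j^2$ satisfies $V_n/\sigma_n^2\to1$, and it is bounded away from zero and infinity for large $n$.

*Step 3: the quadratic variation.* Put $d_j^m=\sum_{l<m}\mathcal P_je^m_{j+l}$, which depends only on $\varepsilon_{j-m+1},\ldots,\varepsilon_j$. By Minkowski's inequality,
$$\Big(\sum_j\|d_j-d_j^m\|_2^2\Big)^{1/2}\le\eta_m:=m\rho_m+\sum_{l\ge m}\rho_l,\qquad\sum_jE|d_j^m|^p\le(2m)^p\gamma_n.$$
Here $\eta_m\to0$, because $(\rho_m)$ is summable and nonincreasing. Letting $n\to\infty$ and then $m\to\infty$ gives $E\max_jd_j^2\to0$.

The Cauchy–Schwarz inequality gives $\sum_jE|d_j^2-(d_j^m)^2|\le C\eta_m$. Within each residue class modulo $m$, the variables $(d_j^m)^2$ are independent. The von Bahr–Esseen inequality with exponent $p/2$ then shows that, for fixed $m$,
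$$\max_kE\Big|\sum_{j\le k}\{(d_j^m)^2-E(d_j^m)^2\}\Big|\to0.$$
Consequently,
$$\max_kE\Big|\sum_{j\le k}(d_j^2-Ed_j^2)\Big|\to0.\tag{0.5}$$

*Step 4: intrinsic time.* Set $v_k=V_n^{-1}\sum_{j\le k}Ed_j^2$ and $k_n(r)=\max\{k:v_k\le r\}$. The mesh of $(v_k)$ tends to zero. By (0.5), $V_n^{-1}\sum_{j\le k_n(r)}d_j^2\to r$ in probability for every $r\in[0,1]$.

McLeish's theorem [21, Theorem 3.2] states that, for a martingale difference array, this convergence and $E\max_jd_j^2/V_n\to0$ imply
$$M_n(r):=V_n^{-1/2}\sum_{j\le k_n(r)}d_j\Rightarrow B(r)\quad\text{in }D[0,1].$$
If $v_j=v_{j-1}$, then $d_j=0$ almost surely. Hence $M_n(v_k)=V_n^{-1/2}\sum_{j\le k}d_j$.

The limit has continuous paths. Skorokhod's representation and the transfer theorem [15, Theorems 4.30 and 6.10] therefore couple the array with Brownian motions $B_n$ so that $\|M_n-B_n\|_\infty\to0$ in probability. Combining this with (0.4) completes the proof. ∎

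**Proof of Theorem 3.3.** Lemma 0.4 applies to the array $\langle\nabla g(\mu),e_{n,t}\rangle$. This proves case (a).

In case (b), there is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$ such that
$$|k(\hat\theta_k-\theta)-\langle\nabla g(\mu),S_k\rangle|\le\|S_k\|\,\omega(\|S_k\|/k).$$
For $k\le s_n^{3/2}$, (0.3) and the boundedness of $c_{n,t}$ show that the right side is uniformly $O_P(s_n^{3/4})$. For larger $k$, we have $\|S_k\|=O_P(s_n)$ and $\|S_k\|/k=O_P(s_n^{-1/2})$, both uniformly in $k$. The remainder is thus uniformly $o_P(s_n)=o_P(\sigma_n)$. ∎

**Proof of Theorem 3.4.** For part 1, set $e'_t=E(e_{n,t}\mid\varepsilon_{n_0+1},\ldots,\varepsilon_t)$ for $t>n_0$, and $e'_t=0$ otherwise. This array is independent of $\hat u$. It satisfies Assumption 3.1 with the same constants, because conditional expectations with respect to sets of independent coordinates are commuting contractions. Moreover,
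$$\sum_{t>n_0}\|e_{n,t}-e'_t\|_2\le\max_tc_{n,t}\sum_{m\ge1}\rho_m=o(s_n).\tag{0.6}$$

For a unit vector $u$, let $W_n^u$ be the partial sum path of $\langle u,e'_t\rangle$, and let $\sigma_n(u)$ be the standard deviation of its last value. By (0.6),
$$\sigma_n(u)=\langle u,\Sigma_nu\rangle^{1/2}+o(s_n)$$
uniformly in $u$. Hence $s_n/\sigma_n(\hat u)=O_P(1)$.

Fix $\eta>0$. Along every sequence of unit vectors with $\sigma_n(u_n)\ge\eta s_n$, Lemmas 0.4 and 0.1 give
$$\Gamma\{W_n^{u_n}/\sigma_n(u_n)\}\to^d\Gamma(B).$$
The convergence is therefore uniform over such vectors in the bounded Lipschitz metric. Conditioning on $\hat u$ and then letting $\eta\downarrow0$, we obtain the same convergence with $\hat u$ in place of $u_n$.

The initial zeros of $W_n^{\hat u}$ do not affect $\Gamma$. By (0.6) and (D2), $\Gamma(Z^*)-\Gamma(W_n^{\hat u})=o_P\{\sigma_n(\hat u)\}$. The continuous mapping theorem proves part 1.

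For part 2, (0.3) gives $\max_k\|S_k\|=O_P(s_n)$, and so $\langle\hat u,\mu_n\rangle=\|\mu_n\|\{1+o_P(1)\}$. With probability tending to one, $Z^*$ is the sum of an increasing linear path and a path of size $O_P(s_n)$. By (D2) and (D3), $D_K(Z^*)=O_P(s_n)$. On the other hand,
$$Z^*_{\rm end}=(n-n_0)\|\mu_n\|\{1+o_P(1)\}.$$
Hence $T_K(Z^*)\to\infty$ in probability. ∎
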